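\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\jb}[1]{\langle #1\rangle}
\title[Weak KAM tori for fifth-order modified KdV equations]{Weak KAM tori and Aubry--Mather sets for modified KdV equations with fifth-order dispersion}
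\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider $u_t=-u_{xxx}+\gamma\partial_x^5u+\partial_xf(u)$ on the circle. We prove that \emph{every} small full-dimensional torus whose actions decay like a sufficiently large power persists in the sense of weak KAM theory. It leaves a forward invariant Lagrangian pseudograph over the infinite torus, which contains a compact invariant graph. No nonresonance condition is imposed on the actions. The result holds for all $\gamma>0$ if $f(u)=\pm2u^3$, and for almost all $\gamma>0$ if $f$ is any odd polynomial with this leading term. An example shows that the invariant graph need not be a torus.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We study real solutions of
\begin{equation}\label{pde}
u_t=-u_{xxx}+\gamma\,\partial_x^5u+\partial_xf(u),\qquad x\in\T=\R/2\pi\Z,\qquad \int_\T u=0,
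\end{equation}
where $\gamma>0$ and $f$ is an odd real polynomial with
\[
f(u)=2\sigma u^3+O(u^5),\qquad \sigma=\pm1 .
\]
For $f=2\sigma u^3$ this is the modified Kawahara equation, a model for capillary--gravity waves \cite{Kwak}. The linear flow preserves each torus $\{|u_n|^2=\xi_n,\ n\ge1\}$, where $u_n$ are the Fourier coefficients. We describe what the nonlinear flow retains of these tori when $\xi_n$ decays like a power of $n$. The description applies to all such small tori, including the resonant ones.

\subsection{Context and background}

In finite dimension, two theories describe the invariant tori of a perturbed integrable system. KAM theory shows that most of them persist. If the integrable Hamiltonian is convex in the actions, then Aubry--Mather theory \cite{AL,Ma82,Ma91} and weak KAM theory \cite{Fa} account for all of them. Each torus leaves a generalized solution of the Hamilton--Jacobi equation and a compact invariant set, which is a graph over a closed set of angles.

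The first theory has been extended to many Hamiltonian PDEs; see \cite{KP96,KaP,Ku04}. For full-dimensional tori it has required actions that decay faster than every power. The fate of tori with polynomial decay, which are the tori of finite Sobolev regularity, is Problem~7.1 of Kuksin's survey \cite{Ku04}.

Here we extend the second theory to a Hamiltonian PDE, and we do so in the regime of polynomial decay. We know of no earlier Aubry--Mather theorem for the flow of a dispersive equation.

\subsection{Statement of the main result}

Let $\cX^a$ be the space of real functions of zero mean such that
\[
\|u\|_a=\sup_{n\ne0}|n|^a|u_n|<\infty .
\]
We always take $a>2$ for the phase space. Its bounded sets carry the $L^2$ topology. On such sets this is the topology of coefficientwise convergence, and also that of $H^r$ for $r<a-\frac12$. Solutions of \eqref{pde} that are bounded in $\cX^a$ are determined by their initial data (Section~\ref{s:limit}), and we write $\varphi^t$ for the flow. The torus $\T^\N$ carries the product topology and the Haar measure.

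\begin{theorem}\label{main}
There are an absolute constant $a_*$ and a set $\Gamma\subset(0,\infty)$ of full measure, both independent of $f$, with the following property. Assume either
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $f(u)=2\sigma u^3$, $\gamma>0$ is arbitrary, and $a>2$; or
\item $f$ is arbitrary as above, $\gamma\in\Gamma$, and $a\ge a_*$.
\end{enumerate}
For each $\Theta\ge1$ there are $\eps_0,C>0$ such that, for $0<\eps\le\eps_0$ and \emph{every} sequence $\xi$ with
\begin{equation}\label{xi}
\Theta^{-1}\eps^2n^{-2a}\le\xi_n\le\Theta\,\eps^2n^{-2a}\qquad(n\ge1),
\end{equation}
there exist compact sets $\cG,\cT\subset\cX^a$, a homeomorphism $\Phi:\cG\to\cT$, and a continuous function $S:\T^\N\to\R$, Lipschitz in each variable, for which the following assertions hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $v\in\cG$ and $n\ge1$,
\[
\bigl||v_n|^2-\xi_n\bigr|\le C\eps\,\xi_n,\qquad |\Phi(v)_n-v_n|\le C\eps^2\sqrt{\xi_n}.
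\]
\item The angle map $v\mapsto(\arg v_n)_{n\ge1}$ sends $\cG$ onto $\T^\N$. For almost every $\theta$, the fiber over $\theta$ is the single point given by
\[
|v_n|^2=\xi_n+n\,\partial_{\theta_n}S(\theta)\qquad(n\ge1).
\]
\item Every solution starting in $\cT$ exists and stays in $\cT$ for all $t\ge0$.
\item The set $\cK=\bigcap_{t\ge0}\varphi^t(\cT)$ is nonempty, compact, and invariant for all $t\in\R$. Each point of $\Phi^{-1}(\cK)$ is the only point of $\cG$ in its fiber. Thus $\Phi^{-1}(\cK)$ is a continuous graph over a closed set $\mathcal A\subset\T^\N$.
\item Either $\mathcal A=\T^\N$, and then $\cK=\cT$ is an invariant torus homeomorphic to $\T^\N$; or $\mathcal A\ne\T^\N$, and then $\cG$ is not a graph.
\end{enumerate}
\end{theorem}

The canonical actions are $|v_n|^2/n$, and $\Phi$ is constructed as a limit of symplectic maps. So (ii) says that $\cG$ is a Lagrangian pseudograph whose mean actions are exactly the prescribed ones. We call $\cT$ a \emph{weak KAM torus} and $\cK$ its \emph{Aubry--Mather set}.

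\begin{corollary}
Assume \textup{(A)} or \textup{(B)}, and let $\xi_n=|u^0_n|^2$ satisfy \eqref{xi} with $\eps\le\eps_0$. Then \eqref{pde} has a solution such that, for all $n\ge1$,
\[
|u_n(0)-u^0_n|\le C\eps|u^0_n|,\qquad \sup_{t\ge0}\bigl||u_n(t)|^2-\xi_n\bigr|\le C\eps\,\xi_n .
\]
It also has a uniformly recurrent solution for which the second bound holds over $t\in\R$.
\end{corollary}
\begin{proof}
For the first solution, take $v\in\cG$ with the angles of $u^0$ and start at $\Phi(v)$. For the second, start in a minimal subset of $\cK$.
\end{proof}

The second alternative in (v) does occur.

\begin{theorem}\label{broken}
Let $f(u)=2\sigma u^3$, $\gamma=1/65$ and $a>2$. There is a sequence $\hat\xi_n\asymp n^{-2a}$ such that, for $\xi=\eps^2\hat\xi$ and all small $\eps$, the sets constructed in the proof of Theorem~\ref{main} satisfy $\mathcal A\neq\T^\N$.
\end{theorem}

\begin{remark}
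Two limitations should be noted. First, we do not prove that the motion on $\cK$ is almost periodic. Theorem~\ref{main} therefore does not contain the KAM results recalled below.

Second, case (B) includes the nonlinearity $6u^2u_x+\partial_x(u^5)$ of \cite{WY}, but it does not include their equation, which has $\gamma=0$. For $\gamma=0$ our approach would need, among other things, a bound uniform in $n_1$ for the number of solutions of $\sum_{i=1}^4n_i=c$, $\sum_{i=1}^4n_i^3=d$ without opposite entries. These are integer points on a surface of Markoff type, and we have only the divisor bound for them.
\end{remark}

\subsection{Historical remarks}

With a convolution potential as an external parameter, Bourgain \cite{Bo05} constructed full-dimensional tori for NLS on which each $|u_n|$ is comparable to a prescribed amplitude. Cong \cite{Co} lowered the decay to $\exp(-(\log n)^r)$ with $r>2$. Geng and Hong \cite{GH} treated a fifth-order equation of KdV type, also with external parameters. Biasco, Massetti and Procesi \cite{BMP} reached Sobolev regularity on sparse sets of modes.

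Without external parameters, the known constructions follow P\"oschel \cite{Po} and add modes of rapidly decreasing amplitude one after another. Bernier, Gr\'ebert and Robert \cite{BGR} obtained sparse infinite-dimensional tori for NLS, and Bernier and Procesi \cite{BP} obtained full-dimensional ones. The latter authors point out that two-sided bounds on all the $|u_n|$ have been proved only with random potentials. For derivative nonlinearities, sparse tori were found by Wu and Yuan \cite{WY} for a perturbed mKdV equation, and by Huang \cite{Hu} for generalized Benjamin--Ono equations. The paper \cite{WY} was the starting point of this work.

For polynomial decay, Tong and Li \cite{TL} proved a negative result. For the quintic NLS with a suitable Diophantine multiplier, a relative neighborhood of the torus contains no forward trajectory at all. Theorem~\ref{main} shows that for \eqref{pde} this never happens, whatever the arithmetic of $\xi$. Table~\ref{tab} compares these results.

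\begin{table}[htbp]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
 & external parameters & actions & conclusion\\ \hline
\cite{Bo05,Co} & infinitely many & all modes, faster than any power & KAM tori\\ \hline
\cite{BGR,WY,Hu} & none & sparse, rapid decay & KAM tori\\ \hline
\cite{BP} & none & all modes, rapid decay & KAM tori\\ \hline
\cite{TL} & a chosen multiplier & all modes, polynomial & no nearby orbit\\ \hline
this paper & none in (A), one in (B) & all modes, polynomial & weak KAM tori for all $\xi$\\ \hline
\end{tabular}
\caption{Infinite-dimensional invariant sets for PDEs on the circle.}\label{tab}
\end{table}

Weak KAM theorems in infinite dimension were proved in \cite{GT,GN} for systems of particles of Vlasov type, where the Lagrangian is convex from the outset. For \eqref{pde}, convexity appears only after a nonlinear change of variables, and only on a thin annulus.

\subsection{Main difficulties and proof strategy}

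The resonant quartic Hamiltonian is $-3\sigma\sum|u_n|^4$, up to a function of the mass, and this is definite in the actions. However, the $n$th action ranges over an interval of length $\xi_n$. A term can therefore be treated as a perturbation only if its dependence on the $n$th angle is of size $o(\xi_n^2)$. This fails badly for the original Hamiltonian, and it also fails for the remainder of a Birkhoff normal form of fixed order.

We construct a convergent normal form that removes, in every degree, all monomials with a large linear frequency. No small divisors arise. In each remaining monomial, the product of the indices is at least of the order of the fourth power of the largest unpaired index. This gives the required size $\xi_n^2$. To sum these bounds we use a norm that treats the four largest indices separately and still behaves well under Poisson brackets. The outcome is a Hamiltonian that is uniformly definite in all the actions at once.

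We then apply the Lax--Oleinik semigroup to Galerkin truncations. Varying one angle at a time confines the $n$th action of a minimizer to within $C\eps\xi_n$ of $\xi_n$, independently of the dimension. Compactness gives the theorem.

Several ideas come from earlier work. Weights in the linear frequency are modeled on Bourgain's spaces \cite{Bo93}, and Lemma~\ref{res} is an analogue of an inequality in \cite{CKSTT}. Wick ordering is used in a related way in \cite{BGR}. The localization of minimizers within the square root of the perturbation goes back to Bernstein and Katok \cite{BK}; see also \cite{BKZ}. Definiteness of the quartic term was used by Bambusi \cite{Ba} for long-time stability in NLS.

Section~\ref{s:ham} gives the Hamiltonian setting, and Section~\ref{s:spaces} introduces the norms. Section~\ref{s:sums} estimates the nonlinearity. Section~\ref{s:nf} constructs the normal form, and Section~\ref{s:wk} contains the variational argument. Theorems~\ref{main} and~\ref{broken} are proved in Sections~\ref{s:limit} and~\ref{s:broken}.

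\section{Hamiltonian formulation}\label{s:ham}

Integrals over $\T$ are normalized, and $\jb{x}=1+|x|$. Put
\[
\omega_n=n^3+\gamma n^5,\qquad \rho_n=u_nu_{-n},\qquad M=\sum_{n>0}\rho_n,\qquad H_2=\sum_{n>0}\frac{\omega_n}{n}\rho_n .
\]
Let $F$ be the primitive of $f$ with $F(0)=0$. Equation \eqref{pde} reads $\dot u_n=\{u_n,H\}$, where
\[
H=H_2+\int_\T F(u),\qquad \{G,G'\}=i\sum_{n\ne0}n\,\partial_{u_n}G\,\partial_{u_{-n}}G' .
\]
The mass $M$ generates the translations in $x$.

Until Section~\ref{s:limit} we fix $K\in\N$ and restrict all Hamiltonians to the space $E_K$ of functions with $u_n=0$ for $|n|>K$. The flow $\varphi_K^t$ of $H$ on $E_K$ is the Galerkin approximation of \eqref{pde}. Constants may depend on $f,\gamma,a,\Theta$. Unless stated otherwise, they do not depend on $K$, $\eps$ or $\xi$.

For a tuple $\bn=(n_1,\dots,n_k)$ of nonzero integers, put $u_\bn=\prod u_{n_i}$ and $\Omega(\bn)=\sum\omega_{n_i}$. Then $\{H_2,u_\bn\}=-i\Omega(\bn)u_\bn$. We say that $j>0$ is a \emph{simple pair} of $\bn$ if each of $j$ and $-j$ occurs in $\bn$ exactly once.

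We use two elementary facts. For nonzero integers $x,y$,
\begin{equation}\label{two}
|\omega_x+\omega_y|\asymp|x+y|\max(|x|,|y|)^4 .
\end{equation}
With $X=y+z$, $Y=x+z$, $Z=x+y$ and $Q=\frac12(X^2+Y^2+Z^2)$,
\begin{equation}\label{three}
\omega_x+\omega_y+\omega_z=\omega_{x+y+z}-XYZ\,(3+5\gamma Q).
\end{equation}
In particular, a quadruple with zero sum either consists of two opposite pairs or has $|\Omega|\ge3$.

Define homogeneous polynomials $\cW_k$ by
\[
\int_\T e^{tu-t^2M}=\sum_{k\ge0}\frac{t^k}{k!}\cW_k .
\]

\begin{lemma}[Wick ordering]\label{wick}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The coefficients of $\cW_k$ are bounded in terms of $k$ alone. They vanish on tuples with a simple pair. The part of $\cW_4$ with $\Omega=0$ is $-6\sum_{n>0}\rho_n^2$.
\item There are polynomials $c_k$, with $c_4(0)=\sigma/2$, such that $H=H_2+c_0(M)+\sum_kc_k(M)\cW_k$. The sum is finite and runs over even $k\ge4$.
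\item Put $m=\sum_{n\le K}\xi_n$ and $\widetilde H=H_2+\sum_kc_k(m)\cW_k$. On $\{M=m\}$, the orbits of $H$ and $\widetilde H$ with the same initial point differ by a time-dependent translation in $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The generating function is the integral of
\[
\prod_{j>0}\exp\bigl(tu_je^{ijx}+tu_{-j}e^{-ijx}-t^2u_ju_{-j}\bigr).
\]
In $\exp(z+z'-zz')$ the coefficient of $zz'$ is $0$, and that of $z^2z'^2$ is $-1/4$. This gives (a). For (b), multiply the generating function by $e^{t^2M}$ and note that $\cW_2=0$. On $\{M=m\}$ the Hamiltonian vector fields satisfy
\[
X_H=X_{\widetilde H}+\Bigl(c_0'(m)+\sum_kc_k'(m)\cW_k\Bigr)X_M .
\]
All the functions involved are translation invariant, and (c) follows.
\end{proof}

\section{Spaces of Hamiltonians}\label{s:spaces}

Let $\bn$ be a tuple of length $k\ge4$ with zero sum. Let $n_1^*\ge\dots\ge n_k^*$ be the absolute values of its entries, in decreasing order. Put
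\[
\Pi=\prod_i|n_i|,\qquad T=(n_1^*)^2\,n_3^*\,n_4^*,\qquad L=\prod_{i\ge5}n_i^*,\qquad V=\frac\Pi T=\frac{n_2^*}{n_1^*}\,L .
\]
Since $n_1^*\le kn_2^*$, we have $L/k\le V\le L$.

Set $b=9/20$. The exponent $s\ge0$ will be fixed in Section~\ref{s:sums}. A homogeneous Hamiltonian of degree $k$ is a sum $G=\sum G(\bn)u_\bn$ over $k$-tuples with zero sum, with symmetric coefficients. For $\beta\in\R$ define
\[
[G]_\beta=\sup_{n\ne0}\ n^2\sum_{\bn:\ n_1=n}|G(\bn)|\,\Pi^{-1/2}\,V^{-s}\,\jb{\Omega}^{\beta}.
\]

\begin{lemma}[Poisson brackets]\label{bracket}
If $G$ and $\chi$ have degrees $k,l\ge4$, then
\[
[\{G,\chi\}]_{-b}\le kl\,[G]_{-b}\,[\chi]_b .
\]
\end{lemma}
\begin{proof}
Consider tuples $A=(j,\bp)$ and $B=(-j,\bq)$ with zero sums, and let $\bn=(\bp,\bq)$. We claim that
\begin{equation}\label{T}
T(A)\,T(B)\ge j^2\,T(\bn).
\end{equation}
Put $\tau(0)=0$, $\tau(1)=\tau(2)=2$, $\tau(3)=3$, and $\tau(x)=4$ for $x\ge4$. For any tuple,
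\[
\log T=\int_0^\infty\tau\bigl(\#\{i:|n_i|>e^t\}\bigr)\,dt .
\]
Let $x$ and $y$ count the entries of $\bp$ and $\bq$ of modulus greater than $e^t$. If $|j|\le e^t$, use $\tau(x)+\tau(y)\ge\tau(x+y)$. If $|j|>e^t$, use
\[
\tau(x+1)+\tau(y+1)\ge2+\tau(x+y).
\]
This is clear when $xy=0$. Otherwise it reads $\min(x-1,2)+\min(y-1,2)\ge\min(x+y-2,2)$, which also holds. Integration in $t$ gives \eqref{T}.

Since $\Pi(A)\Pi(B)=j^2\Pi(\bn)$, we get $V(A)V(B)\le V(\bn)$. Also $\jb{\Omega(A)}\le\jb{\Omega(\bn)}\jb{\Omega(B)}$. Writing $\mu_\beta=\Pi^{-1/2}V^{-s}\jb\Omega^\beta$, we obtain
\[
|j|\,\mu_{-b}(\bn)\le j^2\,\mu_{-b}(A)\,\mu_b(B).
\]
Before symmetrization, the coefficient of the bracket at $\bn$ is $ikl\,j\,G(A)\chi(B)$. It suffices to bound the weighted sum in which any one position of $\bn$ is fixed equal to $n$. If this position lies in $\bp$, sum first over $\bq$; the factor $j^2$ is absorbed by $[\chi]_b$. Then sum over $A$. If the position lies in $\bq$, exchange the roles of $A$ and $B$.
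\end{proof}

\begin{lemma}[Vector fields]\label{field}
Let $G$ have degree $k$, and let $\alpha\ge s+\frac12$. Then
\[
|n|^{1+2\alpha}\sum_{\bn:\ n_1=n}|G(\bn)|\,\Pi^{-\alpha}\le k^\alpha[G]_0 .
\]
Hence $\|X_G(u)\|_\alpha\le k^{\alpha+1}[G]_0\|u\|_\alpha^{k-1}$, also for complex $u$.
\end{lemma}
\begin{proof}
We have $\Pi/n^2\ge V\ge1/k$. Therefore $(\Pi/n^2)^{\alpha-1/2}\ge k^{-\alpha}V^s$.
\end{proof}

\section{Resonance sums}\label{s:sums}

For integers $n\ne0$ and $c$, put
\[
R(n,c)=n^2\sum|n_1n_2n_3n_4|^{-1/2}\,\jb{\Omega}^{-b}.
\]
The sum runs over quadruples of nonzero integers with $n_1=n$ and sum $c$, no two of which are opposite. The next proposition is the only place where values of $\gamma$ are excluded.

\begin{proposition}\label{sums}
For every $\gamma>0$ we have $\sup_nR(n,0)<\infty$. Moreover, there are an absolute constant $C_0\ge4$ and a set $\Gamma\subset(0,\infty)$ of full measure such that $R(n,c)\le C_\gamma\jb c^{C_0}$ for $\gamma\in\Gamma$ and all $n,c$.
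\end{proposition}
\begin{proof}
Let $\gamma$ range over a compact interval $I\subset(0,\infty)$. Let $\eta>0$ be a small absolute constant, chosen at the end, and put $C_0=4/\eta$. Split the sum into dyadic blocks $N\le\max|n_i|<2N$. Each block contributes $O(N^4)$. So the blocks with $N\le N_0(I)+|c|^{1/\eta}$ contribute $O(\jb c^{C_0})$ in total.

From now on $N$ is large and $|c|\le N^\eta$. We write $A\lessapprox B$ if $A\le C_IN^{C'\eta}B$ with an absolute constant $C'$.

Put $X=n_3+n_4$, $Y=n_2+n_4$ and $Z=n_2+n_3$. These integers are nonzero, and the largest has size $\asymp N$. For fixed $n$ and $c$, any two of them determine the quadruple. By \eqref{three},
\begin{equation}\label{Om}
\Omega=\omega_n+\omega_{c-n}-XYZ(3+5\gamma Q),\qquad Q\asymp N^2,\qquad |\omega_n+\omega_{c-n}|\lesssim|c|N^4 .
\end{equation}
One of $n_2,n_3,n_4$ has size $\asymp N$, so $\sum|n_2n_3n_4|^{-1}\lesssim N^{-1}\log^2N$ over the block. By the Cauchy--Schwarz inequality, a subset $\mathcal S$ of the block contributes at most
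\begin{equation}\label{CS}
CN\log N\,\Bigl(\sum_{\mathcal S}\jb\Omega^{-2b}\Bigr)^{1/2}.
\end{equation}

\medskip\noindent\textit{1. The region $|XYZ|\ge C_1|c|N^2$.}
For $C_1$ large, \eqref{Om} gives $|\Omega|\gtrsim N^3|YZ|$, where $Y,Z$ denote the two smaller factors. Hence $\sum\jb\Omega^{-2b}\lesssim N^{2-10b}$, and \eqref{CS} is $O(N^{-1/4}\log N)$. For $c=0$ this region is the whole block, which proves the first assertion.

\medskip\noindent\textit{2. The remaining region, with $|\Omega|\ge N^{7/2}$.}
Now $c\ne0$, and the product of the two smaller factors is $O(|c|N)$. There are $\lessapprox N$ such quadruples. So \eqref{CS} is $\lessapprox N^{3/2-7b/2}=N^{-3/40}$.

\medskip\noindent\textit{3. The remaining region, with $|\Omega|<N^{7/2}$.}
Permute $n_2,n_3,n_4$ so that $q=n_3+n_4$ is the smallest factor, and put $p=n_1+n_2=c-q\neq0$. Then $|q|\lessapprox N^{1/2}$ and $|p|\lessapprox|q|\lessapprox|p|$. Set
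\[
x=|n_1-n_2|,\qquad y=|n_3-n_4|,\qquad U_1=\tfrac12(x^2+p^2),\qquad U_2=\tfrac12(y^2+q^2).
\]
Write $\Omega=\Omega_3+\gamma\Omega_5$, where $\Omega_l=\sum n_i^l$. Then
\begin{equation}\label{U}
2\Omega_3=3(pU_1+qU_2)-p^3-q^3,\qquad 4\Omega_5=5(pU_1^2+qU_2^2)-p^5-q^5 .
\end{equation}
Since $p+q=c$, we have $|p^3+q^3|\lessapprox N$ and $|p^5+q^5|\lessapprox N^2$. Also $\Omega_3=n^3+(c-n)^3-3XYZ$, so $|\Omega_3|\lessapprox N^2$.

It follows that $|pU_1^2+qU_2^2|\lesssim N^{7/2}$, whereas $\max(U_1,U_2)\ge N^2$. Thus $pq<0$ and $U_1,U_2\gtrapprox N^2$. Consequently $x$, $y$ and all $|n_i|$ are $\gtrapprox N$, and $n^2|n_1n_2n_3n_4|^{-1/2}\lessapprox1$.

For fixed $n$ and $q$, \eqref{U} shows that $\Omega$ is a monotone function of $y$, with gaps $\gtrapprox N^3$. Summing over $q$, the terms with $|\Omega|>N^{3/2}$ contribute
\[
\lessapprox N^{1/2}\Bigl(N^{-3b/2}+\sum_{l\le4N}(lN^3)^{-b}\Bigr)\lesssim N^{-7/40}.
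\]

\medskip\noindent\textit{4. The terms with $|\Omega|\le N^{3/2}$.}
Let $\mathcal E(N,c)$ be the set of quadruples of the block, with $n_1$ now arbitrary, for which $|\Omega|\le N^{3/2}$ for some $\gamma\in I$. Step~3 applies to them, and they satisfy $|\Omega_5|\lessapprox N^2$.

Put $r=|p/q|^{1/2}$, so that $p=-r^2q$. Since $\bigl||p|-|q|\bigr|=|c|$, both $|r-1|$ and $|\sqrt r-1|$ equal $1/|q|$ up to factors $N^{O(\eta)}$. The identity
\[
pU_1^2+qU_2^2=q(U_2-rU_1)(U_2+rU_1)
\]
gives $|U_2-rU_1|\lessapprox1/|q|$. Next,
\[
pU_1+qU_2=q(U_2-rU_1)+qr(1-r)U_1 ,
\]
so $|\Omega_3|\gtrapprox N^2$. Hence $|\Omega_5|\gtrapprox N^2$, and each element of $\mathcal E(N,c)$ satisfies
\begin{equation}\label{mom}
\int_I\jb\Omega^{-b}\,\mathbf 1_{\{|\Omega|\le N^{3/2}\}}\,d\gamma\lessapprox N^{3(1-b)/2-2}=N^{-47/40}.
\end{equation}

We now count $\mathcal E(N,c)$. We have
\[
|y^2-rx^2|=|2(U_2-rU_1)+q^2(r^5-1)|\lessapprox|q| .
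\]
With $d=y-x$, this gives $|d-(\sqrt r-1)x|\lessapprox|q|/N$. For fixed $q$ there are therefore $\lessapprox N/|q|$ values of $d$. For each of them, $x$ lies in an interval of length $\lessapprox q^2/N\lessapprox1$. Summing over $q$, we find $\#\mathcal E(N,c)\lessapprox N$.

Let $J(\gamma)$ be the total contribution of the terms of Step~4, summed over all $n$, all large dyadic $N$, and all $0<|c|\le N^\eta$. By \eqref{mom},
\[
\int_IJ(\gamma)\,d\gamma\lesssim\sum_NN^{-7/40+O(\eta)} .
\]
Choose $\eta$ so small that this series converges, and so do the series over $N$ in Steps~2 and~3. Then $J(\gamma)<\infty$ for almost every $\gamma\in I$, and $R(n,c)\le C\jb c^{C_0}+J(\gamma)$. Finally, exhaust $(0,\infty)$ by intervals $I$.
\end{proof}

We take $s=0$ in case (A). In case (B) we take $s=C_0+5$ and $a_*=2s+\frac12$. In both cases
\begin{equation}\label{as}
a-\tfrac12\ge2s,\qquad a>a':=s+\tfrac12 .
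\end{equation}

\begin{corollary}\label{init}
For each $\cW_k$ that occurs in $\widetilde H$, the norm $[\cW_k]_{-b}$ is bounded independently of $K$.
\end{corollary}
\begin{proof}
By Lemma~\ref{wick}, we need only consider tuples without simple pairs, with bounded coefficients. Split such a tuple into a \emph{head}, made of four largest entries, and a \emph{tail}. The head has sum $c$ with $|c|\le kL$, and
\[
\Pi^{-1/2}V^{-s}\jb\Omega^{-b}\lesssim L^{7/4-s}\,\Pi_{\rm head}^{-1/2}\jb{\Omega_{\rm head}}^{-b}.
\]
Fix the tail. Let $R'(n)$ be the sum of $n^2\Pi_{\rm head}^{-1/2}\jb{\Omega_{\rm head}}^{-b}$ over the admissible heads that contain $n$. We claim that $R'(n)\lesssim L^{C_0}$.

Heads without opposite entries are covered by Proposition~\ref{sums}. Any other head is a permutation of $(j,-j,x,y)$ with $x+y=c$. Since $|j|$ is not a simple pair, either $|j|\le L$ or $|j|\in\{|x|,|y|\}$.

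Suppose $c=0$. Then the same argument applies to $x$. So either the four moduli are equal or they are all at most $L$. These heads contribute $O(L^4)$.

Suppose $c\ne0$. Each $(x,y)$ allows $O(L)$ values of $j$, and $\jb{\Omega_{\rm head}}\gtrsim\max(|x|,|y|)^4$ by \eqref{two}. If $|n|\le L$, the contribution is $\lesssim L^3\sum_x|x|^{-4b}\lesssim L^3$. If $|n|>L$, then $|n|\in\{|x|,|y|\}$ and $|xy|\gtrsim n^2/L$. The contribution is then $\lesssim L^{3/2}|n|^{1-4b}\le L^{3/2}$. This proves the claim.

For $k=4$ there is no tail, $L=1$ and $c=0$. This settles case (A). In case (B), the fixed entry $n_1=n$ may also lie in the tail. Then $n^2\le L^2$, and the sum over all heads is at most $\sum_{n'}R'(n')/n'^2\lesssim L^{C_0}$. In either position, the norm is bounded by a constant times
\[
\sum_{\rm tails}L^{7/4-s+C_0+2}=\sum_{\rm tails}L^{-5/4}<\infty .\qedhere
\]
\end{proof}

\section{A convex normal form}\label{s:nf}

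\subsection{Convergence}

\begin{proposition}[Normal form]\label{nf}
There is a real analytic symplectic map $\Phi^K$, defined on $\{v\in E_K:\|v\|_{a'}<\eps_1\}$ with $\eps_1$ independent of $K$, that commutes with translations, preserves $M$, and satisfies
\[
\mathcal H:=\widetilde H\circ\Phi^K=H_2-6c_4(m)\sum_{n>0}\rho_n^2+P,\qquad P=\sum_{k\ge6}P_k .
\]
Here $P_k$ has degree $k$, is supported on $\{|\Omega|\le k^{30}\}$, and satisfies $[P_k]_0\le C^k$. For $\alpha\in\{a,a'\}$ and $\|v\|_\alpha<\eps_1$,
\begin{equation}\label{Phi}
\|\Phi^K(v)-v\|_\alpha\le C\|v\|_\alpha^3,\qquad \|D\Phi^K(v)-\mathrm{Id}\|_{\alpha\to\alpha}\le C\|v\|_\alpha^2 .
\end{equation}
\end{proposition}
\begin{proof}
For a formal series $G=\sum_lG_l$, put $G^\sharp(r)=\sum_l[G_l]_{-b}\,r^l$. Start from $F^{(4)}=\widetilde H-H_2$. By Corollary~\ref{init}, $E:=F^{(4)\sharp}(r_4)\le Cr_4^4$, where $r_4\le1$ is to be chosen small.

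We proceed by induction over even $k\ge4$. Put $D_4=0$, and $D_k=k^{30}$ for $k\ge6$. Let $G$ be the part of $F^{(k)}$ that has degree $k$ and $|\Omega|>D_k$. Set $\chi_k(\bn)=G(\bn)/(i\Omega(\bn))$. Then $\chi_k$ is real and $\{H_2,\chi_k\}=-G$. Since $1-2b=1/10$,
\[
[\chi_k]_b\le Ck^{-3}[G]_{-b}.
\]
With $\mathrm{ad}=\{\cdot,\chi_k\}$, we have $e^{\mathrm{ad}}(H_2+F^{(k)})=H_2+F^{(k+2)}$, where
\begin{equation}\label{Lie}
F^{(k+2)}=\sum_{j\ge0}\frac1{j!}\,\mathrm{ad}^j\Bigl(F^{(k)}-\frac{G}{j+1}\Bigr).
\end{equation}
This step removes $G$. It changes no other term of degree at most $k$.

The coefficients of $F^{(k)}-G/(j+1)$ are bounded in modulus by those of $F^{(k)}$. Put $g_k(r)=k[\chi_k]_b\,r^{k-1}$. By Lemma~\ref{bracket}, the series $F^{(k+2)\sharp}$ is dominated termwise by
\[
\sum_{j\ge0}\frac1{j!}(g_k\partial_r)^jF^{(k)\sharp}.
\]
Set $r_{k+2}=r_k-g_k(r_k)$. The solution of $\dot r=g_k(r)$ that starts at $r_{k+2}$ stays at most $r_k$ for $0\le t\le1$. All derivatives of $t\mapsto F^{(k)\sharp}(r(t))$ are nonnegative. Taylor's formula therefore gives
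\[
F^{(k+2)\sharp}(r_{k+2})\le F^{(k)\sharp}(r_k)\le E .
\]
As long as $r_k\ge r_4/2$, we have $g_k(r_k)\le Ck^{-2}E/r_k\le C'k^{-2}r_4^3$. For small $r_4$ these losses add up to less than $r_4/2$, so the induction continues indefinitely.

Let $P_k$ be the part of degree $k$ of $F^{(k+2)}$, for $k\ge6$. We have shown that $[P_k]_{-b}+[\chi_k]_b\le C^k$. The support condition then gives $[P_k]_0\le C^k$, with a larger $C$. The quartic part is given by Lemma~\ref{wick}.

Let $\Phi_k$ be the time-one map of $\chi_k$. By Lemma~\ref{field}, on a small complex ball it is holomorphic and satisfies $\|\Phi_k(v)-v\|_\alpha\le C^k\|v\|_\alpha^{k-1}$. By Cauchy's estimate, the compositions $\Phi_4\circ\Phi_6\circ\dots\circ\Phi_k$ converge uniformly on a smaller ball, and the limit $\Phi^K$ satisfies \eqref{Phi}. The symmetries pass to the limit. By \eqref{Lie}, the Taylor series of $\widetilde H\circ\Phi^K$ is the stated one. It converges because the ball is a polydisc.
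\end{proof}

\subsection{Convexity}

\begin{lemma}[Resonant tuples]\label{res}
Let $\bn$ have length $k\ge6$, zero sum, and $|\Omega|\le k^{30}$. Let $i,j$ be absolute values of entries of $\bn$. Assume that $i\ne j$, or that $i=j$ is not a simple pair. Then
\[
\Pi\ge k^{-C}\,i^2j^2\,L^{1/2}.
\]
\end{lemma}
\begin{proof}
In this proof, implicit constants may be powers of $k$. Order the entries by decreasing modulus. Since $\Pi=TV\gtrsim TL$, it suffices to prove $T|n_5|^{1/2}\gtrsim i^2j^2$.

We first show that $|n_4|\gtrsim|n_3|$. The sum $e=n_1+n_2+n_3$ satisfies $|e|\lesssim|n_4|$, so we may assume $|n_3|\ge2|e|$. The sum of any two of $n_1,n_2,n_3$ then has modulus at least $|n_3|/2$. By \eqref{three},
\[
|n_3|^5\lesssim|\omega_e|+|\omega_{n_1}+\omega_{n_2}+\omega_{n_3}|\lesssim|n_4|^5 .
\]
Hence $T\gtrsim n_1^2n_3^2$. This proves the lemma if $\min(i,j)\le|n_3|$.

Otherwise $i,j\in\{|n_1|,|n_2|\}$. The hypothesis then forces $p=n_1+n_2\ne0$. We have $|n_3+n_4|\lesssim|p|+|n_5|\lesssim|pn_5|$. Applying \eqref{two} to $(n_1,n_2)$ and to $(n_3,n_4)$, we get
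\[
|p|\,n_1^4\lesssim|pn_5|\,n_3^4+|n_5|^5+1\lesssim|pn_5|\,n_3^4 .
\]
Therefore $T|n_5|^{1/2}\gtrsim n_1^2n_3^2|n_5|^{1/2}\gtrsim n_1^4\ge i^2j^2$.
\end{proof}

We now use the coordinates $v_n=\sqrt{\rho_n}\,e^{i\theta_n}$, $1\le n\le K$, on the annulus $|\rho_n-\xi_n|\le\xi_n/2$. For small $\eps$ this annulus lies in the domain of $\Phi^K$.

\begin{proposition}[Hessian estimate]\label{hess}
On this annulus, the Hessian of $P$ in the variables $(\theta,\rho)$ satisfies
\[
\bigl|D^2P[(\phi,y),(\phi,y)]\bigr|\le C\eps^2\sum_{n\le K}\bigl(y_n^2+\xi_n^2\phi_n^2\bigr).
\]
\end{proposition}
\begin{proof}
Let $\partial_i$ denote either $\partial_{\rho_i}$ or $\xi_i^{-1}\partial_{\theta_i}$. Then $\partial_i\partial_jv_\bn=0$ unless both $i$ and $j$ occur among the moduli of the entries of $\bn$. It also vanishes if $i=j$ is a simple pair, since $v_\bn$ is then linear in $\rho_j$ and independent of $\theta_j$.

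In the remaining cases Lemma~\ref{res} applies to the tuples in the support of $P_k$. Together with \eqref{as} and $V\le L$, it gives
\[
|\partial_i\partial_jv_\bn|\le\frac{Ck^2|v_\bn|}{\xi_i\xi_j}
\le C^k\eps^{k-4}\Bigl(\frac{\Pi}{i^2j^2}\Bigr)^{-a}
\le C^k\eps^{k-4}\,ij\,\Pi^{-1/2}V^{-s}.
\]
Hence $|\partial_i\partial_jP|\le B_{ij}$, where
\[
B_{ij}=ij\sum_{k\ge6}C^k\eps^{k-4}\sum_{\bn\ni\pm i,\,\pm j}|P_k(\bn)|\,\Pi^{-1/2}V^{-s}.
\]
A tuple has at most $k$ distinct moduli. There are $2k$ choices for the position and the sign of an entry of modulus $j$. Thus
\[
\sum_i\frac{B_{ij}}{i}\le j\sum_{k\ge6}C^k\eps^{k-4}\,\frac{2k^2[P_k]_0}{j^2}\le\frac{C\eps^2}{j}.
\]
The matrix $B$ is symmetric with nonnegative entries. By Schur's test, its norm on $\ell^2$ is at most $C\eps^2$.
\end{proof}

\section{Weak KAM estimates}\label{s:wk}

Put
\[
h(\theta,p)=-\sigma\mathcal H(\theta,\rho),\qquad \rho_n=\xi_n+\sigma np_n,\qquad \mathcal B_r=\{p\in\R^K:n|p_n|\le r\xi_n\ \text{for all }n\}.
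\]
The flow of $\mathcal H$ is $\dot\theta_n=n\partial_{\rho_n}\mathcal H$, $\dot\rho_n=-n\partial_{\theta_n}\mathcal H$. It is the time reversal of the flow $\psi^t$ of
\[
\dot\theta=\partial_ph,\qquad \dot p=-\partial_\theta h .
\]
Up to terms affine in $p$, we have $h=6\sigma c_4(m)\sum n^2p_n^2-\sigma P$, and $6\sigma c_4(m)=3+O(\eps^2)$. By Proposition~\ref{hess}, $\partial_p^2h$ is positive definite on $\T^K\times\mathcal B_{1/2}$. Let $e_n$ be the $n$th unit vector. For $p,p'\in\mathcal B_{1/2}$ and $\zeta\in\R$, Taylor's formula gives
\begin{equation}\label{conv}
h(\theta+\zeta e_n,p')\ge h+\zeta\,\partial_{\theta_n}h+(p'-p)\cdot\partial_ph+n^2(p_n'-p_n)^2-C\eps^2\xi_n^2\zeta^2 ,
\end{equation}
where $h$ and its derivatives on the right are taken at $(\theta,p)$.

\subsection{Variation of one angle}

\begin{lemma}\label{one}
Let $w$ be Lipschitz on $[t_0,t_1]\times\T^K$, with $\nabla w\in\mathcal B_{1/4}$ and $\partial_tw+h(\theta,\nabla w)\le0$ almost everywhere. Let $(\theta(t),p(t))$ be an orbit of $h$ in $\T^K\times\mathcal B_{1/4}$ such that
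\begin{equation}\label{cal}
\bigl[w(t,\theta(t))\bigr]_{t_0}^{t_1}=\int_{t_0}^{t_1}(p\cdot\dot\theta-h)\,dt .
\end{equation}
Then, for every real $C^1$ function $\zeta(t)$,
\[
\Bigl[w(t,\theta+\zeta e_n)-w(t,\theta)-\zeta p_n\Bigr]_{t_0}^{t_1}\le\int_{t_0}^{t_1}\Bigl(\frac{\dot\zeta^2}{4n^2}+C\eps^2\xi_n^2\zeta^2\Bigr)dt .
\]
\end{lemma}
\begin{proof}
Suppose first that $w$ is smooth, and put $p'=\nabla w(t,\theta+\zeta e_n)$. By \eqref{conv} and Hamilton's equations,
\begin{align*}
\frac d{dt}w(t,\theta+\zeta e_n)&\le p'\cdot\dot\theta+p'_n\dot\zeta-h(\theta+\zeta e_n,p')\\
&\le p\cdot\dot\theta-h+\frac d{dt}(\zeta p_n)+(p_n'-p_n)\dot\zeta-n^2(p_n'-p_n)^2+C\eps^2\xi_n^2\zeta^2 .
\end{align*}
The two terms containing $p_n'-p_n$ add up to at most $\dot\zeta^2/(4n^2)$. Integrate and subtract \eqref{cal}.

In general, mollify $w$. Since $\mathcal B_{1/4}$ is convex and $h$ is convex in $p$, the mollified function satisfies the differential inequality up to an error that tends to zero uniformly. Integrate on interior time intervals and pass to the limit before subtracting \eqref{cal}.
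\end{proof}

Put $\tau_n=(\eps n\xi_n)^{-1}$. The right side in Lemma~\ref{one} is at most
\begin{equation}\label{cost}
C\,\frac{\eps\xi_n}{n}\,z^2
\end{equation}
in each of two cases:
\begin{itemize}
\item $t_1-t_0=\tau_n$, and $\zeta$ is affine with endpoint values $0$ and $z$, in either order;
\item $t_1-t_0\le\tau_n$, and $\zeta\equiv z$.
\end{itemize}

\subsection{Localization of minimizers}

We recall the facts that we need from finite-dimensional theory. Let $\hat h$ be smooth on $\T^K\times\R^K$, superlinear in $p$, with $\partial_p^2\hat h$ positive definite. Let $w(t,\theta)$ be the minimum of the Lagrangian action over curves on $[0,t]$ that end at $\theta$, with free initial point. The following statements are classical \cite{Fa}.
\begin{itemize}
\item Minimizers exist, and they are orbits of $\hat h$ with $p(0)=0$.
\item Their restrictions to initial intervals are minimizers, and \eqref{cal} holds on every subinterval.
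\item The function $w$ is Lipschitz on bounded time intervals. Wherever it is differentiable, $\partial_tw+\hat h(\theta,\nabla w)=0$, and $\nabla w$ is the final momentum of the minimizer.
\end{itemize}
We also use Fathi's convergence theorem \cite{Fa98}. There is a constant $\alpha_0$ such that $w(t,\cdot)+\alpha_0t$ converges uniformly as $t\to\infty$. The limit $S$ is Lipschitz and satisfies $\hat h(\theta,\nabla S)=\alpha_0$ almost everywhere.

\begin{proposition}\label{wk}
There are a Lipschitz function $S^K$ on $\T^K$, a constant $\alpha_0$, and a compact set $\cG^K\subset\T^K\times\mathcal B_{C\eps}$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Almost everywhere, $\nabla S^K\in\mathcal B_{C\eps}$ and $h(\theta,\nabla S^K)=\alpha_0$.
\item The set $\cG^K$ projects onto $\T^K$, lies in $\{\sum np_n=0\}$, and satisfies $\psi^{-t}\cG^K\subset\cG^K$ for $t\ge0$. It is invariant under the translations $\theta_n\mapsto\theta_n+nx$.
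\item For $(\theta,p)\in\cG^K$, $n\le K$ and $z\in\R$,
\begin{equation}\label{up}
S^K(\theta+ze_n)-S^K(\theta)-zp_n\le C\frac{\eps\xi_n}nz^2 .
\end{equation}
If $(\theta,p)\in\psi^{-\tau_n}\cG^K$, then also
\begin{equation}\label{low}
S^K(\theta+ze_n)-S^K(\theta)-zp_n\ge-C\frac{\eps\xi_n}nz^2 .
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Extension of the Hamiltonian.}
No uniformity in $K$ is needed in this step. Put
\[
q(p)=\sum_{n\le K}(3np_n/\xi_n)^{2l}+\delta|p|^2,
\]
with $l$ large and $\delta>0$ small. Then $q$ has positive definite Hessian, $q<1$ on $\mathcal B_{1/4}$, and $\{q\le2\}$ lies in the interior of $\mathcal B_{1/2}$. Let $\beta$ be a smooth cutoff that equals $1$ on $(-\infty,3/2]$ and $0$ on $[2,\infty)$. Let $g$ be smooth and convex, zero on $(-\infty,1]$, with $g'>0$ on $(1,\infty)$. For large $\Lambda$, the function
\[
\hat h=\beta(q)h+\Lambda g(q)
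\]
satisfies the hypotheses recalled above. It equals $h$ near $\T^K\times\mathcal B_{1/4}$, and it is translation invariant.

\emph{Confinement.}
By compactness there is $t_*>0$, depending on $K$ and $\xi$, such that orbits of $\hat h$ starting in $\T^K\times\mathcal B_{1/8}$ stay in $\T^K\times\mathcal B_{1/4}$ for time $t_*$. Suppose that all minimizers with final time at most $t$ have their momenta in $\mathcal B_{1/8}$. This is true for $t=0$. Then those with final time $t_1\le t+t_*$ have their momenta in $\mathcal B_{1/4}$. So Lemma~\ref{one} applies to $w$ and to these minimizers.

Take $z=\pm2\pi$. If $t_1\ge\tau_n$, let $\zeta$ go affinely from $0$ to $z$ on $[t_1-\tau_n,t_1]$. If $t_1<\tau_n$, take $\zeta\equiv z$ on $[0,t_1]$, and recall that $p(0)=0$. In both cases $w$ is periodic, so the left side in Lemma~\ref{one} equals $-zp_n(t_1)$. By \eqref{cost},
\[
n|p_n(t_1)|\le C\eps\xi_n .
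\]
For $C\eps\le1/8$, this extends the assumption from $t$ to $t+t_*$. By induction, all minimizers have their momenta in $\mathcal B_{C\eps}$. Moreover, $\sum np_n$ is conserved and vanishes initially, so it vanishes along every minimizer.

\emph{The stationary solution.}
Let $S^K$ be the limit in Fathi's theorem. It is translation invariant, and it satisfies (a) because $\mathcal B_{C\eps}$ is closed and convex. Let $\cG^K$ be the set of points with $\sum np_n=0$ whose backward orbit stays in $\T^K\times\mathcal B_{C\eps}$ and satisfies \eqref{cal} for the function $S^K(\theta)-\alpha_0t$ on every interval $[-t,0]$. This set is compact, backward invariant and translation invariant.

Given $\theta$, take minimizers that end at $\theta$ at times tending to infinity, and shift them to end at time $0$. A subsequence converges to a backward orbit. By the uniform convergence of $w+\alpha_0t$, its endpoint lies in $\cG^K$. This proves (b).

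Finally, apply Lemma~\ref{one} to $S^K-\alpha_0t$ on $[-\tau_n,0]$. Letting $\zeta$ go from $0$ to $z$ gives \eqref{up} at the final point. Letting $\zeta$ go from $z$ to $0$ gives \eqref{low} at the initial point.
\end{proof}

\section{The limiting sets}\label{s:limit}

\subsection{Uniqueness}

Let $u,\tilde u$ be solutions of \eqref{pde} that are bounded in $\cX^a$, and put $d=u-\tilde u$. Write $f(u)-f(\tilde u)=Ad$, where $A$ is a polynomial in $u$ and $\tilde u$. Since $a>2$, the function $A_x$ is bounded. The linear terms drop out of $\frac d{dt}|d_n|^2$. Summing over $n$ gives
\[
\frac d{dt}\int_\T d^2=2\int_\T d\,\partial_x(Ad)=\int_\T A_xd^2 .
\]
Gronwall's inequality gives uniqueness in both time directions, and continuous dependence in $L^2$.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Truncated sets.}
Regard $\cG^K$ as a subset of $E_K$, through $v_n=(\xi_n+\sigma np_n)^{1/2}e^{i\theta_n}$. It lies in $\{M=m\}$, it is translation invariant, and it is forward invariant under the flow of $\mathcal H$. By Lemma~\ref{wick}(c), the set $\cT^K=\Phi^K(\cG^K)$ is forward invariant under $\varphi_K^t$. Moreover,
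\[
\varphi^{\tau_n}_K(\cT^K)=\Phi^K(\psi^{-\tau_n}\cG^K).
\]

\emph{Compactness.}
The ball $B=\{\|v\|_a\le(2\Theta)^{1/2}\eps\}$ contains every $\cG^K$. By \eqref{as}, it is compact for the metric $\|\cdot\|_{a'}$, which induces its topology. Let $\pi_K$ be the projection onto $E_K$. By \eqref{Phi}, the maps $\Phi^K\pi_K-\pi_K$ are $\frac12$-Lipschitz on $B$ for this metric, and they take values in a ball of $\cX^a$ of radius $C\eps^3$.

Normalize $S^K(0)=0$, and regard $S^K$ as a function on $\T^\N$. These functions are equicontinuous, since $|\partial_{\theta_n}S^K|\le C\eps\xi_n/n$ is summable in $n$. Along a subsequence, therefore,
\[
\Phi^K\pi_K\to\Phi\ \text{ uniformly on }B,\qquad S^K\to S^\infty\ \text{ uniformly},\qquad \cG^K\to\cG
\]
in the Hausdorff metric. The map $\Phi-\mathrm{Id}$ is $\frac12$-Lipschitz, so $\Phi$ is a homeomorphism of $B$ onto its image. Put $\cT=\Phi(\cG)$ and $S=\sigma S^\infty$. Assertion (i) follows from $\cG^K\subset\T^K\times\mathcal B_{C\eps}$ and \eqref{Phi}.

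\emph{Assertion \textup{(ii)}.}
The angle map is onto, by Proposition~\ref{wk}(b) and compactness. Inequality \eqref{up} passes to the limit at every point of $\cG$. It forces $p_n=\partial_{\theta_n}S^\infty(\theta)$ whenever this derivative exists. Since $S^\infty$ is Lipschitz in each variable, Fubini's theorem shows that all its partial derivatives exist almost everywhere.

\emph{Assertion \textup{(iii)}.}
Let $u^0\in\cT$, and choose $u^{0,K}\in\cT^K$ converging to $u^0$. The solutions $\varphi_K^tu^{0,K}$, $t\ge0$, stay in $\cT^K$ and are bounded in $\cX^a$. Each of their Fourier coefficients is Lipschitz in $t$, uniformly in $K$. A subsequence converges uniformly in $x$ and locally uniformly in $t$. The limit solves \eqref{pde} and stays in $\cT$. By uniqueness,
\begin{equation}\label{gal}
\varphi_K^tu^{0,K}\to\varphi^tu^0\qquad(t\ge0).
\end{equation}
Thus $\varphi^t$ is a continuous semiflow of injective maps of $\cT$.

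\emph{Assertion \textup{(iv)}.}
The sets $\varphi^t(\cT)$ are compact and decreasing. So $\cK$ is nonempty and compact, and $\varphi^t(\cK)=\cK$. Let $v\in\Phi^{-1}(\cK)$ have coordinates $(\theta,p)$, and fix $n$. Since $\Phi(v)\in\varphi^{\tau_n}(\cT)$, \eqref{gal} shows that $v$ is a limit of points of $\psi^{-\tau_n}\cG^K$. Hence both \eqref{up} and \eqref{low} hold for $S^\infty$ at $v$. In particular $\partial_{\theta_n}S^\infty(\theta)$ exists. Every point of $\cG$ over $\theta$ therefore has $p_n=\partial_{\theta_n}S^\infty(\theta)$ for all $n$, and so equals $v$.

\emph{Assertion \textup{(v)}.}
If $\mathcal A=\T^\N$, then (iv) shows that $\cG$ is a graph and $\cK=\cT$. Conversely, suppose that $\cG$ is a graph. Then $\cT$ is homeomorphic to $\T^\N$, and $\varphi^t$ induces a map of $\T^\N$ that is homotopic to the identity. For each $J$, compose it with the inclusion of $\T^J$ and the projection onto $\T^J$. The composition has degree one, so it is onto. Hence $\varphi^t(\cT)$ is dense in $\cT$, and by compactness it equals $\cT$. Thus $\cK=\cT$ and $\mathcal A=\T^\N$.
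\end{proof}

\section{A broken torus}\label{s:broken}

\begin{proof}[Proof of Theorem~\ref{broken}]
\emph{A sextic resonance.}
The tuple $\bn^0=(6,-5,-5,2,1,1)$ has zero sum, $\sum n_i^3=-24$ and $\sum n_i^5=1560$. So $\Omega(\bn^0)=0$ for $\gamma=1/65$. The angular factor of $v_{\bn^0}$ is $e^{ik^0\cdot\theta}$, where $k^0=(2,1,0,0,-2,1,0,\dots)$.

Write $\frac\sigma2\cW_4=Z_4+G$, where $Z_4=-3\sigma\sum\rho_n^2$. By \eqref{Lie}, $P_6(\bn^0)$ is the coefficient of $\{Z_4+\frac12G,\chi_4\}$ at $\bn^0$. Every monomial of $\{Z_4,\chi_4\}$ contains an opposite pair, so this bracket does not contribute. The coefficient of $G$ is $\sigma/2$ on quadruples without opposite entries.

Let $K\ge9$. By \eqref{three}, $P_6(\bn^0)$ is then a fixed nonzero multiple of
\[
\sum\frac{x+y+z}{XYZ\,(39+Q)},
\]
summed over the twenty triples $(x,y,z)$ of entries of $\bn^0$. Complementary triples give equal terms, because $\Omega(\bn^0)=0$. The triples that contain $6$ are
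\[
(6,-5,-5),\quad(6,-5,2),\quad(6,-5,1),\quad(6,2,1),\quad(6,1,1),
\]
with multiplicities $1,2,4,2,1$. Their total is
\[
\frac1{225}-\frac1{304}-\frac1{252}+\frac3{2800}+\frac2{2205}<-8\cdot10^{-4}.
\]
Hence $P_6(\bn^0)\ne0$.

\emph{The actions.}
For $n\ne5$, choose rationally independent numbers $\hat\xi_n\in[n^{-2a},2n^{-2a}]$. Put $\hat\xi_5=(\hat\xi_1+\hat\xi_2+3\hat\xi_6)/5$. A finitely supported integer sequence $k$ then satisfies $\sum k_nn\hat\xi_n=0$ if and only if $k\in\Z k^0$.

Put $\nu_n=\omega_n-6\sigma n\xi_n$. Then $k^0\cdot\nu=0$. For each fixed $k\notin\Z k^0$ we have $|k\cdot\nu|\ge c_k\eps^2$ when $\eps$ is small, with $c_k>0$. By Lemma~\ref{field} and Proposition~\ref{nf}, on $\T^K\times\mathcal B_{C\eps}$,
\begin{equation}\label{hexp}
h=\mathrm{const}-\nu\cdot p+3\sum n^2p_n^2-\sigma\eps^6P_6(\theta,\hat\xi)+O(\eps^7),
\end{equation}
where $P_6(\theta,\hat\xi)$ and the constant in the error term are bounded uniformly in $K$.

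\emph{A limiting equation.}
Suppose that $\mathcal A=\T^\N$ for a sequence $\eps_j\to0$. For each $j$, choose $K_j\ge9$ such that $\sup|S^{K_j}-S^\infty|\le\eps_j^4$, and put $S_j=\eps_j^{-3}S^{K_j}$. Then $n|\partial_{\theta_n}S_j|\le C\hat\xi_n$. So a subsequence converges uniformly to a function $\hat S$.

By \eqref{up}, the functions $S_j$ are uniformly semiconcave in each variable. Hence $\partial_{\theta_n}S_j\to\partial_{\theta_n}\hat S$ almost everywhere. Since $\mathcal A=\T^\N$, both \eqref{up} and \eqref{low} hold for $S^\infty$ at every $\theta$. Therefore $\hat S$ has bounded second difference quotients in each variable.

Insert \eqref{hexp} into the equation $h(\theta,\nabla S^{K_j})=\alpha_0$, and take the Fourier coefficient of index $k\ne0$. If $k\notin\Z k^0$, we find that the $k$th coefficient of $S_j$ is $O(\eps_j)$. Hence $\hat S(\theta)=g(k^0\cdot\theta)$ for a periodic function $g$, which is of class $C^1$.

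If $k\in\Z k^0\setminus\{0\}$, the term $\nu\cdot p$ drops out. Among the nonzero multiples of $k^0$, only $\pm k^0$ occur in $P_6$, and they come from $\pm\bn^0$. Dividing by $\eps_j^6$ and using dominated convergence, we obtain
\[
g'(\phi)^2=A_0+\operatorname{Re}(A_1e^{i\phi}),\qquad A_1\ne0 .
\]
The right side is nonnegative, so it vanishes at no more than one point of $\T$. But $g$ is then a nonconstant periodic $C^1$ function, and $g'$ vanishes at its maximum and at its minimum. This is a contradiction.
\end{proof}

\section*{Use of AI tools}
The proofs and the text of this manuscript were produced by a generative AI system.

\end{document}
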